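\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\lie}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\hmt}{\mathfrak{hom}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

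\begin{document}

\title{The c-projective symmetry algebras of K\"ahler manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the local c-projective algebras of K\"ahler manifolds with an essential (non-affine) c-projective vector field in every complex dimension $n\ge2$. The description is explicit for all definite metrics, and for metrics of any signature with degree of mobility two. Unless the holomorphic sectional curvature is constant, the algebra has dimension at most $2n^2-4n+5$ if the metric is definite or $n=2$, and at most $2n^2-4n+6$ otherwise. These bounds are attained in every dimension and signature, and for $n\geq 3$ we determine the extremal structures.
\end{abstract}

\maketitle

\section{Introduction}

In 1882 Lie asked for the surfaces whose geodesics admit infinitesimal symmetries; see \cite{MMS} for the history and present state of that problem. In K\"ahler geometry the corresponding symmetries are the c-projective vector fields \cite{CEMN}. K\"ahler surfaces with a non-affine c-projective vector field were described by Bolsinov, Matveev, Mettler and Rosemann \cite{BMMR}. Manno, Schumm and Vollmer \cite{MSV} computed their c-projective algebras, which have dimension at most $5$ unless the holomorphic sectional curvature (HSC) is constant. They also pointed to the extension to higher dimensions, which is our subject.

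Two examples illustrate the question. The product $\CC P^1\times\CC^{n-1}$ has $2n^2-2n+3$ independent c-projective vector fields, all of them affine. Kruglikov, Matveev and The \cite{KMT} proved that this is the maximum for definite metrics of non-constant HSC, and that the maximum in indefinite signature is $2n^2-2n+4$. In contrast, the metric with K\"ahler potential
\begin{equation}\label{eq:def.model}
\log\big(|\zeta_1|^2+\dots+|\zeta_{n-1}|^2+(1+|z|^2)^2\big)
\end{equation}
has the c-projective algebra $\mathfrak{gl}(n-1,\CC)\oplus\mathfrak{su}(2)$, of dimension $2n^2-4n+5$. Here the non-zero Hermitian matrices, acting linearly on $\zeta$, are not affine. We shall see that no definite metric of non-constant HSC with a non-affine symmetry has a larger algebra, whereas for $n\ge3$ an indefinite one can have exactly one more symmetry.

\subsection{Preliminaries}

Let $(M,J,g)$ be a smooth K\"ahler manifold of complex dimension $n\ge2$ and arbitrary signature. A real vector field is called holomorphic if it preserves $J$. We write $\iso$ and $\hmt$ for the algebras of holomorphic Killing and homothetic vector fields.

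\begin{definition}
A curve is \emph{$J$-planar} if $\nabla_{\dot\gamma}\dot\gamma\in\langle\dot\gamma,J\dot\gamma\rangle$. K\"ahler metrics with the same $J$-planar curves are \emph{c-projectively equivalent}. The holomorphic vector fields whose flows preserve these curves form the \emph{c-projective algebra} $\fp(g)$. Its elements that do not preserve $\nabla$ are \emph{essential}.
\end{definition}

The metrics c-projectively equivalent to $g$ are $|\det_\CC A|^{-1}g(A^{-1}\cdot,\cdot)$, where $A$ is an invertible Hermitian endomorphism solving
\begin{equation}\label{eq:main}
\nabla_XA=X^\flat\otimes\Lambda+\Lambda^\flat\otimes X+(JX)^\flat\otimes J\Lambda+(J\Lambda)^\flat\otimes JX,\qquad \Lambda=\tfrac12\operatorname{grad}\tr_\CC A .
\end{equation}
The Hermitian solutions form a vector space $\Sol(g)$, whose dimension $D(g)$ is the \emph{degree of mobility}. It is a c-projective invariant, and locally it equals $(n+1)^2$ for constant HSC. The field $J\Lambda$ is Killing. See \cite{BMR,CMR,FKMR} for these facts.

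Except in Theorem~\ref{thm:bound}, we work on a small neighbourhood of a \emph{generic} point, that is, a point of a suitable open dense set. Our hypothesis will be
\begin{equation}\tag{H}
\text{$g$ is not of constant HSC, and $\Sol(g)$ contains a non-parallel element.}
\end{equation}
The second condition holds if $g$ has an essential field (Fact~\ref{fct:lie} below). We start from the following normal form, which in the definite case is due to \cite{ACG}.

\begin{fact}[{\cite[Theorems 1.5 and 1.6]{BMR}}]\label{fct:normal}
Let $A\in\Sol(g)$ have non-constant eigenvalues $\rho_1,\dots,\rho_\ell$, $\ell\geq1$. Put
\[
\chi(t)=\prod_j(t-\rho_j),\qquad \chi_i(t)=\prod_{j\ne i}(t-\rho_j),\qquad \Delta_i=\chi_i(\rho_i).
\]
Near a generic point, $M$ is the product of a domain with coordinates $\rho_1,\dots,\rho_\ell,s_0,\dots,s_{\ell-1}$ and a K\"ahler manifold $(S,g_S,\omega_S)$ with a parallel Hermitian endomorphism $A_S$, and
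\begin{equation}\label{eq:normal}
\begin{aligned}
g&=\sum_i\Big(\frac{\Delta_i}{F_i(\rho_i)}\,d\rho_i^2+\frac{F_i(\rho_i)}{\Delta_i}\,\theta[\chi_i]^2\Big)+g_S(\chi(A_S)\cdot,\cdot),\\
\omega&=-\sum_i d\rho_i\wedge\theta[\chi_i]+\omega_S(\chi(A_S)\cdot,\cdot).
\end{aligned}
\end{equation}
Here the $F_i$ are nowhere vanishing functions of one variable, and
\[
\theta\Big[\sum_{a<\ell}p_at^a\Big]=\sum_{a<\ell} p_a(ds_a+\alpha_a),
\]
where the $\alpha_a$ are $1$-forms on $S$ with $d\alpha_a=\omega_S(A_S^a\cdot,\cdot)$. The tensor $A$ acts by $\rho_i$ on $d\rho_i$ and $\theta[\chi_i]$, and by $A_S$ on the common kernel of these forms. Conversely, any such data for which the $\rho_i$ are distinct and are not eigenvalues of $A_S$ define a K\"ahler metric $g$ and an $A\in\Sol(g)$.
\end{fact}

The manifold $S$ may be a point. Non-real $\rho_i$ occur in conjugate pairs; the corresponding $F_i$ are then holomorphic and conjugate to each other.

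\begin{definition}
Let $q=q_2t^2+q_1t+q_0$ be a real polynomial, $\lambda\in\RR$, and $u$ a holomorphic vector field on $S$. The triple $(q,\lambda,u)$ is \emph{admissible} if
\begin{gather}
qF_i'=\big((\ell+1)q_2t+\lambda\big)F_i\qquad(1\le i\le\ell),\label{eq:F}\\
\lie_uA_S=q(A_S),\qquad \lie_ug_S=g_S\big(((1-\ell)q_2A_S+q_1-\lambda)\cdot,\cdot\big).\label{eq:u}
\end{gather}
We denote by $\fh$ the space of those $q$ that occur in admissible triples.
\end{definition}

The operator $\cD P=qP'+((1-\ell)q_2t+q_1-\lambda)P$ preserves the polynomials of degree less than $\ell$. We write $\cD t^a=\sum_bd_{ab}t^b$. Let $\iso(S,A_S)$ consist of the elements of $\iso(S)$ that preserve $A_S$.

\begin{theorem}\label{thm:two}
Let $g$ and $A$ be as in Fact~\ref{fct:normal}.
\begin{enumerate}[label=(\roman*)]
\item For an admissible triple, the forms $\sum_bd_{ab}\alpha_b-\lie_u\alpha_a$ are closed. For any primitives $f_a$, the field
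\begin{equation}\label{eq:v}
v=\sum_iq(\rho_i)\del_{\rho_i}+\sum_a\Big(\sum_bd_{ab}s_b+f_a\Big)\del_{s_a}+u
\end{equation}
is c-projective. It is essential if and only if $q_2\ne0$.
\item If $D(g)=2$, then $\fp(g)$ consists exactly of the fields \eqref{eq:v}, and
\[
\dim\fp(g)=\ell+\dim\iso(S,A_S)+\dim\fh,\qquad \dim\fh\le2 .
\]
We have $D(g)=2$ whenever the $F_i$ are not all given by one polynomial of degree at most $\ell+1$.
\item If $D(g)=2$, then $g$ has an essential field if and only if, after a change $A\mapsto\alpha A+\beta$, there are $q\in\{t^2-1,\,t^2,\,t^2+1\}$ and constants $\lambda,\gamma_i$ such that \eqref{eq:u} has a solution and
\[
F_i=\gamma_i\exp\int\frac{(\ell+1)t+\lambda}{q(t)}\,dt .
\]
In that case $\dim\fh=2$ if and only if one can arrange that $F_i=\gamma_it^{\ell+1}$ and that \eqref{eq:u} is solvable for both $(q,\lambda)=(t^2,0)$ and $(q,\lambda)=(t,\ell+1)$.
\end{enumerate}
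\end{theorem}

For $n=2$, hypothesis (H) forces $D(g)=2$. The cases $\ell=2$ and $\ell=1$ then give the Liouville and complex types and the degenerate type of \cite{MSV}, respectively. For $n\ge3$ higher mobility occurs, and we treat it by means of cones.

\begin{definition}
A \emph{cone} is a K\"ahler manifold $(Z,\hat g)$ with a holomorphic field $\xi$ such that $\nabla\xi=\Id$. We denote by $\cA(Z)$ its algebra of parallel complex-linear endomorphisms, by $\cH(Z)$ the Hermitian ones, and by $\fk(Z)$ the holomorphic Killing fields commuting with $\xi$. We put $\fs(Z)=\fk(Z)/i\cH(Z)\xi$.
\end{definition}

The function $K=\hat g(\xi,\xi)$ is a K\"ahler potential of $\hat g$. Where $K\neq0$, the function $\log|K|$ defines a K\"ahler metric on the local \emph{quotient} by $\xi$ and $J\xi$. A metric with potential $\phi(z)$ is the quotient of the cone with potential $|y|^2e^{\phi(z)}$. By \cite{Wu}, a cone is locally a product $Z_0\times Z_1\times\dots\times Z_r$ of a flat cone $Z_0$ and non-flat cones $Z_j$ that are not K\"ahler products.

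\begin{theorem}\label{thm:higher}
Let $g$ satisfy {\rm(H)} and $D(g)\ge3$. Then $g$ is c-projectively equivalent to the quotient of a cone $\hat M=Z_0\times\dots\times Z_r$ with the following properties. Let $m$ be the complex dimension of the space of parallel vector fields on $\hat M$.
\begin{enumerate}[label=(\roman*)]
\item There is an exact sequence of Lie algebras
\[
0\longrightarrow\cA(\hat M)/\CC\,\Id\longrightarrow\fp(g)\longrightarrow\fs(Z_1)\oplus\dots\oplus\fs(Z_r)\longrightarrow0 .
\]
The algebra $\cA(\hat M)$ has an ideal of complex dimension $m^2$ with commutative quotient. If $c$ is the complex dimension of this quotient, then $D(g)=m^2+c$ and $m+c\le n$. The last inequality is strict if $c\ge2$.
\item If $g$ is definite, then $c=r$, and each $Z_j$, $j\ge1$, is of one of two types, with $S_j$ a definite K\"ahler manifold:
\begin{enumerate}[label=(\alph*)]
\item $Z_j$ is, up to sign, the cone over $S_j$, and $\fs(Z_j)=\iso(S_j)$;
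\item $Z_j$ has potential $w\bar y+y\bar w+|y|^2\phi(z)$, where $\phi$ is a potential of $S_j$, and $\fs(Z_j)=\hmt(S_j)$.
\end{enumerate}
Type (b) occurs at most once, and $\dim\fp(g)=2(m^2+r-1)+\sum_j\dim\fs(Z_j)$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:null}
For $n\ge3$ and $\varepsilon_j=\pm1$, consider the cone with the Euler field $\xi$ and the potential
\begin{equation}\label{eq:null.model}
K=2\operatorname{Re}(w_0\bar y_0+w_1\bar y_1)+\frac{|y_1|^4}{|y_0|^2}+\sum_{j=1}^{n-3}\varepsilon_j|\zeta_j|^2 .
\end{equation}
Its quotients on the regions $K>0$ and $K<0$ realise every indefinite signature.
\end{example}

\begin{theorem}\label{thm:bound}
Let $(M,J,g)$ be a connected K\"ahler manifold of non-constant HSC with an essential c-projective vector field.
\begin{enumerate}[label=(\roman*)]
\item We have
\[
\dim\fp(g)\le
\begin{cases}
2n^2-4n+5&\text{if $g$ is definite or $n=2$,}\\
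2n^2-4n+6&\text{if $g$ is indefinite and $n\ge3$.}
\end{cases}
\]
If the local degree of mobility is two at some generic point, then $\dim\fp(g)\le n^2+1$. All these bounds are attained in every dimension and signature to which they apply.
\item Let $n\ge3$, and consider a generic point at which {\rm(H)} holds. A definite metric attains its bound there if and only if $D(g)\geq3$ and, in Theorem~\ref{thm:higher}, $r=1$, $m=n-1$ and $S_1$ is a real surface of constant curvature. An indefinite metric attains its bound there if and only if it is c-projectively equivalent to one in Example~\ref{ex:null}.
\end{enumerate}
\end{theorem}

Besides \cite{MSV,KMT}, the closest earlier work is the following.
\begin{itemize}
\item In their proof of the Yano--Obata conjecture, Bolsinov, Matveev and Rosemann \cite{BMR} integrate equations of the kind \eqref{eq:F}, \eqref{eq:u} in the special situation relevant to closed manifolds. They obtain examples with essential fields in all dimensions. Theorem~\ref{thm:two} treats all $q$ and gives the whole algebra.
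\item Matveev and Rosemann \cite{MR} introduced the cone into this subject. For Riemannian metrics they found the possible values of $D(g)$ and of $\dim\fp(g)/\iso(g)$. Lemma~\ref{la:lift} below is essentially their argument. Definite metrics with $D(g)\ge3$ are described in \cite{CMR}.
\item The commutativity in Theorem~\ref{thm:higher}(i) is a K\"ahler form of an observation of Boubel \cite{Boubel} on parallel endomorphisms.
\end{itemize}
The main new ingredient for Theorem~\ref{thm:bound} is Lemma~\ref{la:parallel}(ii). It controls the parallel endomorphisms of a cone in any signature, without a classification of holonomy groups.

Section~\ref{sec:method} sets up the method. Theorems~\ref{thm:two}, \ref{thm:higher} and~\ref{thm:bound} are proved in Sections~\ref{sec:two}, \ref{sec:higher} and~\ref{sec:bound}, respectively.

\section{Method for Theorems~\ref{thm:two}, \ref{thm:higher} and \ref{thm:bound}}\label{sec:method}

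We use three further known results, all valid in arbitrary signature.

\begin{fact}[see \cite{BMR,CEMN,MR}]\label{fct:lie}
For a holomorphic field $v$, define $A_v$ by
\[
\lie_vg=-g((A_v+\tr_\CC A_v)\cdot,\cdot).
\]
Then $v$ is c-projective if and only if $A_v\in\Sol(g)$, and affine if and only if $A_v$ is parallel. If $v\in\fp(g)$ and $A\in\Sol(g)$, then $\lie_vA+AA_v\in\Sol(g)$. On a connected manifold, a c-projective field is determined by its restriction to any non-empty open set.
\end{fact}

\begin{fact}[{\cite[Theorem 5]{FKMR}}]\label{fct:B}
If $D(g)\ge3$, there is a unique constant $B=B(g)$ such that every $A\in\Sol(g)$ satisfies, for some function $\mu$,
\begin{equation}\label{eq:sinjukov}
\nabla\Lambda=\mu\,\Id+BA,\qquad d\mu=2B\Lambda^\flat .
\end{equation}
\end{fact}

Note that $B(\kappa g)=B(g)/\kappa$ for a constant $\kappa\neq0$.

\begin{fact}[{\cite{MR}, \cite[Appendix A]{CMR}}]\label{fct:cone}
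Let $g$ be the quotient of a cone $\hat M$ with $K>0$. Compression to $\langle\xi,J\xi\rangle^\perp$ is an isomorphism $\hat A\mapsto A$ from $\cH(\hat M)$ onto the space of solutions of \eqref{eq:main} and \eqref{eq:sinjukov} with $B=-1$. The field $\hat A\xi$ projects to $-\Lambda$. On $\langle\xi,J\xi\rangle^\perp$, the curvature of $\hat M$ is $K$ times the difference between the curvature of $g$ and the tensor of constant HSC $4$.
\end{fact}

The polynomial in the next lemma goes back to \cite{ACG}; see also \cite{CMR}. For Riemannian metrics, the last assertion is in \cite{MR}.

\begin{lemma}\label{la:poly}
Let $g$ be as in Fact~\ref{fct:normal}, with $D(g)\ge3$. Then the $F_i$ are all given by one polynomial $F=4Bt^{\ell+1}+\dots$ of degree at most $\ell+1$. Moreover, some c-projectively equivalent metric of the same signature has $B\ne0$.
\end{lemma}

\begin{proof}
Let $Y=(t-A)^{-1}\Lambda$ and $\Psi=Bt+\mu+g(Y,\Lambda)$. Equations \eqref{eq:main} and \eqref{eq:sinjukov} give
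\[
d\Psi=2\Psi\,Y^\flat,\qquad d\log|{\det}_\CC(t-A)|=-2Y^\flat .
\]
Hence $\chi(t)\Psi$ is constant on $M$ for each $t$. Since $\Lambda=\frac12\sum\operatorname{grad}\rho_i$ and $|d\rho_i|^2=F_i/\Delta_i$, the polynomial
\[
F(t):=4\chi(t)\Psi=4\chi(t)(Bt+\mu)+\sum_i\chi_i(t)F_i(\rho_i)/\Delta_i
\]
has constant coefficients. Setting $t=\rho_i$ gives $F_i=F$.

For large $\tau$, the metric $\tilde g=\det_\CC(\tau-A)^{-1}g((\tau-A)^{-1}\cdot,\cdot)$ has the signature of $g$, and $(\tau-A)^{-1}\in\Sol(\tilde g)$. The non-constant eigenvalues of this solution are $\tilde\rho_i=(\tau-\rho_i)^{-1}$. We have
\[
\tilde\Delta_i=\Delta_i\tilde\rho_i^{\,\ell-2}/\chi(\tau),\qquad
|d\tilde\rho_i|^2_{\tilde g}=\tilde\rho_i^{\,3}\,{\det}_\CC(\tau-A)\,F(\rho_i)/\Delta_i .
\]
So the polynomial of $\tilde g$ is $\det_\CC(\tau-A_S)\,t^{\ell+1}F(\tau-1/t)$. Therefore $4B(\tilde g)=\det_\CC(\tau-A_S)F(\tau)$, which is non-zero for large $\tau$.
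\end{proof}

For a cone $\hat M$, let $\fa$ be the algebra of holomorphic affine fields commuting with $\xi$. If $X\in\fa$, then $\lie_X\hat g=2\hat g(\hat A\cdot,\cdot)$ for some $\hat A\in\cH$, and $X-\hat A\xi$ is Killing. Thus
\begin{equation}\label{eq:a}
\fa=\fk\oplus\cH\xi .
\end{equation}

\begin{lemma}\label{la:lift}
Let $g$ be the quotient of a cone $\hat M$. Projection maps $\fa$ to $\fp(g)$ with kernel $\langle\xi,J\xi\rangle$, and it maps $\fk$ onto $\iso(g)$. The image of $\hat A\xi$ is essential for every non-scalar $\hat A\in\cH$. If $D(g)\ge3$ and $B(g)=-1$, then $\fa\to\fp(g)$ is onto.
\end{lemma}

\begin{proof}
Changing the sign of $\hat g$ if necessary, write $K=|y|^2e^\phi$. A holomorphic field commuting with $\xi$ is Killing if and only if it preserves $K$. Such a field projects to a Killing field, and it is vertical only if it lies in $\RR J\xi$. Conversely, if $Y\in\iso(g)$, then $Y\phi=h+\bar h$ with $h$ holomorphic, and $Y-hy\del_y-\bar h\bar y\del_{\bar y}$ preserves $K$.

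For $B=-1$, equation \eqref{eq:sinjukov} gives $\lie_\Lambda g=2g((\mu-A)\cdot,\cdot)$, and hence $A_\Lambda=2A+\mathrm{const}\cdot\Id$. So $\Lambda$ is c-projective. It is affine only if $A$ is parallel. In that case $\Lambda=0$ and $A=\mu\,\Id$, so that $\hat A$ is scalar. With \eqref{eq:a}, this proves everything but the last claim.

Now let $D(g)\geq3$, $B=-1$ and $v\in\fp(g)$. Subtracting a suitable $\Lambda$, we may assume $A_v\in\RR\,\Id$, so that $v$ is homothetic. Since $B$ is a non-zero isometry invariant and $B(\kappa g)=B(g)/\kappa$, the field $v$ is Killing.
\end{proof}

\section{Proof of Theorem~\ref{thm:two} (mobility two)}\label{sec:two}

Put $\sigma=\sum\rho_i$, which differs from $\tr_\CC A$ by a constant. We first solve the system
\begin{equation}\label{eq:system}
\lie_vA=q(A),\qquad \lie_vg=g\big((q_2(A+\sigma)+(\ell+1)q_1-\lambda)\cdot,\cdot\big).
\end{equation}

\begin{lemma}\label{la:solve}
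A holomorphic field $v$ satisfies \eqref{eq:system} if and only if it is of the form \eqref{eq:v} for an admissible triple $(q,\lambda,u)$. Every admissible triple occurs.
\end{lemma}

\begin{proof}
For any field with $v(\rho_i)=q(\rho_i)$, the identity $q(x)-q(x')=(x-x')(q_2(x+x')+q_1)$ gives
\begin{align}
v(\Delta_i)&=\big(q_2((\ell-2)\rho_i+\sigma)+(\ell-1)q_1\big)\Delta_i,\label{eq:i1}\\
v(\chi)+q\chi'&=\big(q_2(\ell t+\sigma)+\ell q_1\big)\chi,\label{eq:i2}\\
v(\chi_i)+\cD\chi_i&=b_i\chi_i,\qquad b_i:=q_2(\sigma-\rho_i)+\ell q_1-\lambda .\label{eq:i3}
\end{align}

Assume \eqref{eq:system}, and let $\Pi$ be a spectral projector of $A$. Differentiating $[A,\Pi]=0$ shows that $\lie_v\Pi$ commutes with $A$, and hence with $\Pi$. Together with $\Pi^2=\Pi$, this forces $\lie_v\Pi=0$. So $v$ preserves the generalised eigendistributions of $A$. It follows that $v(\rho_i)=q(\rho_i)$, and that $v$ projects to a holomorphic field $u$ on $S$ with $\lie_uA_S=q(A_S)$.

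Differentiating $|d\rho_i|^2=F_i/\Delta_i$ along $v$ and using \eqref{eq:i1} gives \eqref{eq:F}. The $S$-block of \eqref{eq:system}, together with \eqref{eq:i2}, gives the second equation in \eqref{eq:u}.

Next, $\theta[\chi_i]=\pm(\Delta_i/F_i)\,d\rho_i\circ J$. So \eqref{eq:i1} and \eqref{eq:F} give $\lie_v(\theta[\chi_i])=b_i\theta[\chi_i]$. The $\chi_i$ form a basis of the polynomials of degree less than $\ell$. By \eqref{eq:i3}, the last equations are therefore equivalent to
\begin{equation}\label{eq:theta}
\lie_v(ds_a+\alpha_a)=\sum_bd_{ab}(ds_b+\alpha_b)\qquad(0\le a<\ell).
\end{equation}
This says that $v(s_a)=\sum_bd_{ab}s_b+f_a$ with $f_a$ as in the theorem.

Conversely, let $(q,\lambda,u)$ be admissible. By \eqref{eq:u},
\[
\lie_u\big(\omega_S(P(A_S)\cdot,\cdot)\big)=\omega_S((\cD P)(A_S)\cdot,\cdot).
\]
Taking $P=t^a$ shows that $\sum_bd_{ab}\alpha_b-\lie_u\alpha_a$ is closed. The field \eqref{eq:v} satisfies \eqref{eq:theta}, so
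\[
\lie_vd\rho_i=q'(\rho_i)\,d\rho_i,\qquad \lie_v(\theta[\chi_i])=b_i\theta[\chi_i].
\]
This gives $\lie_vA=q(A)$. By \eqref{eq:F}, \eqref{eq:u}, \eqref{eq:i1} and \eqref{eq:i2}, the Lie derivative $\lie_v$ multiplies each block of $g$, and also of $\omega$, in \eqref{eq:normal} by $q_2(A+\sigma)+(\ell+1)q_1-\lambda$. Hence $v$ is holomorphic and satisfies \eqref{eq:system}.
\end{proof}

\subsection{Finalising the proof of Theorem~\ref{thm:two}}

For a solution of \eqref{eq:system} we have $A_v=-q_2A+\mathrm{const}\cdot\Id$. Part (i) thus follows from Fact~\ref{fct:lie}.

If $D(g)=2$ and $v\in\fp(g)$, then $A_v$ and $\lie_vA+AA_v$ are linear combinations of $\Id$ and $A$. This gives \eqref{eq:system} for some $q$ and $\lambda$, so Lemma~\ref{la:solve} yields all of $\fp(g)$.

The map $v\mapsto q(t)\del_t$ is a homomorphism onto a subalgebra $\fh$ of $\mathfrak{sl}(2,\RR)$. If $q=0$, then $\lambda=0$ by \eqref{eq:F}, so $u\in\iso(S,A_S)$, and the $f_a$ are determined by $u$ up to constants. This gives the dimension formula. Equation \eqref{eq:F} cannot hold for both $q=1$ and $q=t^2$, so $\dim\fh\le2$. The criterion for $D(g)=2$ follows from Lemma~\ref{la:poly}. This proves (ii).

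For (iii), rescaling $v$ and changing $A$ affinely brings any $q$ with $q_2\ne0$ to one of the three stated forms, and \eqref{eq:F} can then be integrated. A two-dimensional subalgebra of $\mathfrak{sl}(2,\RR)$ is the stabiliser of a point of $\RR P^1$. This point is finite if the subalgebra contains some $q$ with $q_2\neq0$, and we move it to $0$. Then $\fh=\langle t,t^2\rangle$, and \eqref{eq:F} reads
\[
tF_i'=\lambda_1F_i,\qquad t^2F_i'=((\ell+1)t+\lambda_2)F_i .
\]
These equations hold precisely when $\lambda_1=\ell+1$, $\lambda_2=0$ and $F_i=\gamma_it^{\ell+1}$. \qed

\section{Proof of Theorem~\ref{thm:higher} (higher mobility)}\label{sec:higher}

\subsection{Parallel endomorphisms of a cone}

Consider a non-flat cone of complex dimension $N$ near a generic point $o$. We regard its tangent space $V$ at $o$ as a complex vector space with Hermitian form $\langle\cdot,\cdot\rangle$. The curvature $R(v_1,v_2,v_3,v_4)$ is linear and symmetric in $v_1,v_3$, and antilinear and symmetric in $v_2,v_4$. Since $\nabla\xi=\Id$, we have $R(\xi,\cdot,\cdot,\cdot)=0$.

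Every $A\in\cA$ commutes with the curvature operators. With the symmetries of $R$, this gives
\begin{equation}\label{eq:RA}
R_A(v_1,v_2,v_3,v_4):=R(Av_1,v_2,v_3,v_4)=R(v_1,v_2,Av_3,v_4)=R(v_1,A^*v_2,v_3,v_4).
\end{equation}

Let $\cN_k$ be the space of those $v$ for which $(\nabla^jR)(\dots;v,\cdot,\cdot,\cdot)=0$ for all $j\le k$, and put $\cN=\cN_0$. Near a generic point, the decreasing sequence $\cN_0,\dots,\cN_{N+1}$ has constant ranks. If $\cN_k=\cN_{k+1}$, then this bundle is parallel and flat. Hence $\cP:=\bigcap_k\cN_k$ is the space of parallel vector fields. By \eqref{eq:RA},
\begin{equation}\label{eq:nullity}
\cP+\cA\xi\subseteq\cN\neq V .
\end{equation}
Set
\[
\cA_0=\{A\in\cA:R_A\equiv0\},\qquad m=\dim_\CC\cP,\qquad e=N-m,\qquad c=\dim_\CC\cA/\cA_0\ge1 .
\]

\begin{lemma}\label{la:parallel}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\cA_0$ is spanned by the maps $\langle\cdot,p\rangle p'$ with $p,p'\in\cP$. It is an ideal containing all commutators. In particular, $\dim_\RR\cH=m^2+c$.
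\item If $A\in\cA$ and $A\xi(o)\in\cP$, then $A\in\cA_0$.
\item We have $c\le e-1$. If $c\ge2$, then $c\le e-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $R_A\equiv0$, then the images of $A$ and $A^*$ are parallel and flat, so they lie in $\cP$. The converse is clear. Moreover, \eqref{eq:RA} gives
\[
R(AA'v_1,v_2,v_3,v_4)=R(A'v_1,v_2,Av_3,v_4)=R(v_1,v_2,A'Av_3,v_4).
\]
So $R_{AA'}=R_{A'A}$. Finally, $\cA=\cH\oplus i\cH$.

(ii) Put $T=R_A$. We show by induction on $k\geq0$ that $\nabla^kT$ vanishes at $o$.

Differentiate the identity $T(\xi,\cdot,\cdot,\cdot)=0$ a total of $k+1$ times, using $\nabla\xi=\Id$, and put the same real vector $v$ in all derivative slots. This gives
\[
(\nabla^{k+1}R)(v,\dots,v;A\xi,\cdot,\cdot,\cdot)+(k+1)(\nabla^kT)(v,\dots,v;v,\cdot,\cdot,\cdot)=0 .
\]
The first term vanishes at $o$, because $A\xi(o)\in\cP$. Hence, at $o$,
\begin{equation}\label{eq:polar}
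(\nabla^kT)(v,\dots,v;v,v_2,v,v_4)=0\qquad\text{for all }v,v_2,v_4.
\end{equation}
The lower derivatives of $T$ vanish at $o$ by induction. So the Ricci identity shows that $\nabla^kT$ is symmetric in its derivative slots at $o$.

Split each derivative slot into its linear and antilinear parts. Since $T(v_1,v_2,v_3,v_4)=R(v_1,v_2,Av_3,v_4)$, the second Bianchi identity allows a linear derivative slot to be exchanged with $v_1$. Also, $T$ is symmetric in $v_1,v_3$. Each component of $\nabla^kT$ is thus symmetric in all its linear slots, and in its antilinear derivative slots. Separating bidegrees in \eqref{eq:polar} and polarising gives $\nabla^kT(o)=0$.

Consequently $AV\subseteq\bigcap_k\cN_k=\cP$. Since $A$ and $\cP$ are parallel, $R_A\equiv0$.

(iii) By (ii) and \eqref{eq:nullity}, the map $A\mapsto A\xi$ embeds $\cA/\cA_0$ in $\cN/\cP$. So $c\le e-\operatorname{codim}\cN$. It remains to show that $\operatorname{codim}\cN=1$ implies $c=1$.

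In that case
\[
R(v_1,v_2,v_3,v_4)=f\,\eta(v_1)\overline{\eta(v_2)}\,\eta(v_3)\overline{\eta(v_4)}
\]
near $o$, for a non-vanishing function $f$ and a non-vanishing $(1,0)$-form $\eta$. Then \eqref{eq:RA} gives $\eta\circ A=\kappa\eta$. As an eigenvalue of a parallel endomorphism, $\kappa$ is constant. Hence $A-\kappa\,\Id\in\cA_0$.
\end{proof}

\subsection{Part (i)}

By Lemma~\ref{la:poly} and a rescaling, we may assume $B(g)=-1$. This preserves definiteness. Let $\hat M$ be the cone over $g$. By Fact~\ref{fct:cone} and (H), it is not flat and $D(g)=\dim\cH$. Lemma~\ref{la:parallel}, with $N=n+1$, gives the assertions on $m$ and $c$.

By Lemma~\ref{la:lift}, $\fp(g)=\fa/\langle\xi,J\xi\rangle$. The subspace $\cA\xi$ is an ideal of $\fa$, because $[X,A\xi]=(\lie_XA)\xi$ and $\lie_XA$ is parallel for affine $X$. It is isomorphic to $\cA$ via $A\mapsto-A\xi$. By \eqref{eq:a}, we have $\fa/\cA\xi=\fs(\hat M)$.

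Let $X\in\fk$ and $\Phi=\nabla X$. For a Killing field, $\nabla_Y\Phi$ is a curvature operator, so it preserves each $TZ_j$. The off-diagonal part $\Phi'$ of $\Phi$ is therefore parallel, and $\Phi'\in i\cH$. The field $X-\Phi'\xi$ has block-diagonal derivative, so it is a sum of fields $X_j\in\fk(Z_j)$. Such a sum lies in $i\cH\xi$ exactly when every $\nabla X_j$ is parallel. Hence $\fs(\hat M)=\bigoplus_j\fs(Z_j)$, and $\fs(Z_0)=0$ by flatness. This proves (i).

\subsection{Finalising the proof of Theorem~\ref{thm:higher}}

Let $g$ be definite. Then $\hat M$ has Hermitian signature $(n+1,0)$ or $(1,n)$. So at most one factor is indefinite, and it has index one.

Let $Z=Z_j$ with $j\ge1$. Since $Z$ is not a product, $\cP(Z)$ is totally null. For the same reason, each $A\in\cH(Z)$ has either a single real eigenvalue or a single pair of non-real eigenvalues.

In the second case the two generalised eigenspaces are totally null, so they are lines. They are generically spanned by the two components of $\xi$, which lie in $\cA\xi\subseteq\cN$. Then $Z$ would be flat, which is excluded.

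So $A$ is a scalar plus a nilpotent $A'\in\cH(Z)$. The space $\operatorname{im}A'\cap\ker A'$ is totally null, so $A'$ has at most one non-trivial Jordan block. Its image is therefore spanned by the vectors $A'^k\xi$, $k\ge1$, wherever $\xi$ lies outside a certain proper parallel subbundle. This holds on a dense set, because $\nabla\xi=\Id$. By \eqref{eq:nullity}, $R_{A'}\equiv0$.

Thus $c=1$ for each $Z_j$. Parallel maps between different factors lie in $\cA_0$ by \eqref{eq:RA}. Hence $c=r$ for $\hat M$.

\smallskip\noindent\textbf{Case $\cP(Z)=0$.}
Here $\cH(Z)=\RR\,\Id$. The potential $K_j$ of $Z$ is non-zero at generic points, so $Z$ is, up to sign, the cone over its quotient $S_j$. The first paragraph of the proof of Lemma~\ref{la:lift} gives $\fs(Z)=\iso(S_j)$. If $Z$ is indefinite, then $K_j>0$, because $K>0$ and the other factors are negative definite. So $S_j$ is definite in every case.

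\smallskip\noindent\textbf{Case $\cP(Z)=\CC\nu$ with $\nu$ null.}
This can happen for at most one factor. The function $y=\langle\xi,\nu\rangle$ is holomorphic and generically non-zero, and $[\xi,\nu]=-\nu$. Choose holomorphic coordinates $(y,w,z)$ in which $\nu=\del_w$ and $\xi=y\del_y+w\del_w$, identifying a real field with its $(1,0)$-part. Since $\del_wK_j=\bar y$, homogeneity gives
\[
K_j=w\bar y+y\bar w+|y|^2\phi(z).
\]
The metric induced on $\nu^\perp/\nu$ is definite, so $\phi$ is the potential of a definite metric $S_j$.

An element of $\fk(Z)$ commutes with $\xi$ and multiplies $\nu$ and $y$ by constants. It therefore has the form
\[
\alpha y\del_y+(\beta w+yh(z))\del_w+Y,
\]
with $\alpha,\beta\in\CC$ and with $h$ and $Y$ holomorphic on $S_j$. Such a field preserves $K_j$ if and only if
\[
\beta=-\bar\alpha,\qquad (Y+\bar Y)\phi+(\alpha+\bar\alpha)\phi+h+\bar h=0 .
\]
These equations are solvable exactly when $Y\in\hmt(S_j)$. The solutions with $Y=0$ are the real combinations of $i\xi$ and $iy\del_w$, and these form $i\cH(Z)\xi$. So $\fs(Z)=\hmt(S_j)$.

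The dimension formula now follows from (i). \qed

\section{Proof of Theorem~\ref{thm:bound} (dimension bounds)}\label{sec:bound}

An essential field yields a solution $A$ whose Killing field $J\Lambda$ is non-zero on a dense set. Since the HSC is not constant, (H) holds near some generic point. By Fact~\ref{fct:lie}, it suffices to prove the bounds there.

\subsection{Mobility two}

Put $k=n-\ell$. Theorem~\ref{thm:two} gives $\dim\fp(g)\le\ell+k(k+2)+2$. For $\ell\ge2$ this is at most $n^2-2n+4\le n^2+1$. For $\ell=1$ it equals $n^2+2$, and we must exclude equality.

If equality holds, then $\iso(S,A_S)$ has the maximal dimension $n^2-1$. So $S$ has constant HSC and $A_S$ is scalar, say $A_S=0$. By \eqref{eq:u}, every $q\in\fh$ vanishes at $0$, so $\fh=\langle t,t^2\rangle$. As in Section~\ref{sec:two}, it follows that $F_1=\gamma t^2$ and that $\lie_ug_S=-g_S$ for some $u$. A metric of constant HSC with a proper homothety is flat.

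Let $\psi$ be a Hermitian quadratic potential of $g_S$. The metric \eqref{eq:normal} is then the one with potential
\[
-\tfrac4\gamma\log|w+\bar w+\tfrac\gamma4\psi|,\qquad\text{where}\quad \rho_1=(w+\bar w+\tfrac\gamma4\psi)^{-1}.
\]
This is a multiple of the quotient of a flat cone, so it has constant HSC, contrary to (H). Hence
\[
\dim\fp(g)\le n^2+1\le2n^2-4n+5 .
\]

For sharpness, take $\ell=1$, $S$ flat of any signature, $A_S=0$ and $F_1=t^3/(t+1)$. Then $D(g)=2$ by Theorem~\ref{thm:two}(ii), so the HSC is not constant. The triple with $q=t^2+t$, $\lambda=3$ and $u$ a dilation satisfying $\lie_ug_S=-2g_S$ is admissible. So $g$ has an essential field and $\dim\fp(g)=n^2+1$.

For $n=2$, the inequalities in Theorem~\ref{thm:higher}(i) exclude $D(g)\ge3$. That dimension is therefore settled.

\subsection{Higher mobility}

Now $\dim\fp(g)=\dim\fa-2$ and $N=n+1$. The required bounds follow from the next proposition, because the cone over a definite metric contains no totally null complex $2$-plane.

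\begin{proposition}\label{prop:bound}
Consider a non-flat cone with $\dim\cH\ge3$. If $e\ne2$, then $\dim\fa\le2(N-2)^2+4$. If $e=2$, then $\dim\fa\le2(N-2)^2+6$, and equality implies that $\cP^\perp$ is totally null.
\end{proposition}

\begin{proof}
For $X\in\fa$ put $\Phi=\nabla X$. Since $[X,\xi]=0$, we have $X=\Phi\xi$. So the affine field $X$ is determined by $\Phi(o)$. We have $\Phi+\Phi^*=2\hat A$ with $\hat A\in\cH$. For $p\in\cP$, the field $\Phi p=[p,X]$ is parallel. Hence $\Phi$ and $\Phi^*$ preserve $\cP$.

\smallskip\noindent\textbf{Case $c=1$.}
Here $m\ge2$, and $\hat A\equiv a\,\Id$ modulo $\cA_0$ for some $a\in\RR$. Since $X$ is affine,
\begin{equation}\label{eq:scale}
\lie_XR=2aR,\qquad\lie_X\nabla R=2a\nabla R .
\end{equation}
Parallel fields are Killing, so covariant differentiation along $\cP$ annihilates $R$ and $\nabla R$. If $X(o)\in\cP$, the left-hand sides of \eqref{eq:scale} at $o$ are therefore obtained by inserting $\Phi$ into each slot in turn and summing.

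Let $\fa'$ consist of those $X$ for which, at $o$,
\[
\Phi\xi\in\cP\qquad\text{and}\qquad \Phi V\subseteq\cP+\CC\xi .
\]
Its real codimension in $\fa$ is at most $2e+2(e-1)^2$. We claim that $\fa'=\cA_0\xi$. The inclusion $\cA_0\xi\subseteq\fa'$ is clear.

Let $X\in\fa'$, and write $\Phi v\equiv\eta(v)\xi$ modulo $\cP$. Since $\Phi V\subseteq\cN$, we have $\lie_XR=0$ at $o$, so $a=0$. Let $T$ be the part of $\nabla R$ that is linear in the derivative slot. It is symmetric in its three linear slots and is annihilated by $\cP$ in every slot. Differentiating $R(\xi,\cdot,\cdot,\cdot)=0=R(\cdot,\xi,\cdot,\cdot)$ shows that inserting $\xi$ into a linear slot of $T$ gives $-R$, while inserting it into an antilinear slot gives zero. Hence
\[
0=(\lie_XT)(v;v,v_2,v,v_4)=-3\eta(v)R(v,v_2,v,v_4).
\]
Since $R\neq0$, we get $\eta=0$. Thus $\Phi$ maps $V$ into $\cP$, and so does $\Phi^*=2\hat A-\Phi$. By Lemma~\ref{la:parallel}(i), $\Phi(o)$ is the value of an element of $\cA_0$. This proves the claim, and hence
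\begin{equation}\label{eq:c1}
\dim\fa\le2m^2+2e+2(e-1)^2 .
\end{equation}
For $e\ge3$, the number $2(m+e-2)^2+4$ exceeds the right-hand side by $4m(e-2)-6e+10\ge2e-6\ge0$. For $e=2$, the right-hand side is $2(N-2)^2+6$.

Suppose that $e=2$ and that equality holds in \eqref{eq:c1}. Then some $X$ has $\Phi\xi\in\cP$ and induces the identity on the line $V/(\cP+\CC\xi)$. For this field $\lie_XR=4R$ at $o$, so $a=2$. The skew-Hermitian map $\Phi-\hat A$ therefore has eigenvalues $-2$ and $-1$ on $V/\cP$. By duality it has eigenvalues $2$ and $1$ on $\cP^\perp$. Eigenvectors of a skew-Hermitian map with positive eigenvalues are null and mutually orthogonal. So $\cP^\perp$ is totally null.

\smallskip\noindent\textbf{Case $c\ge2$, $m\ge1$.}
By Lemma~\ref{la:parallel}(iii), $c\le e-2$, so $e\ge4$. Let $\delta=\dim_\CC(\cP\cap\cP^\perp)\le\min(m,e)$.

The restrictions of skew-Hermitian forms to $\cP\times\cP^\perp$ form a space of real dimension $2me-\delta^2$. So the stabiliser of $\cP$ in $\mathfrak u(V)$ has dimension $m^2+e^2+\delta^2$. This bounds $\dim\fk$, and \eqref{eq:a} gives
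\[
\dim\fa\le2m^2+e^2+\delta^2+e-2=2(N-2)^2+4+\delta^2-(e-2)(4m+e-7).
\]
For $m=1$ we have $(e-2)(e-3)\ge2\ge\delta^2$. For $m\ge2$ we have $(e-2)(4m+e-7)\ge2m(e-2)\ge me\ge\delta^2$. The bound follows in both cases.

\smallskip\noindent\textbf{Case $m=0$.}
Here $3\le c\le N-2$, so $N\ge5$. Fix a non-scalar $A\in\cH$. The map $X\mapsto\lie_XA=[A,\Phi]$ sends $\fk$ to the trace-free part of $\cH$, which has dimension $c-1$. Its kernel embeds in the centraliser of $A$ in $\mathfrak u(V)$. That centraliser is a real form of the centraliser of a non-scalar matrix in $\mathfrak{gl}(N,\CC)$, so its dimension is at most $(N-1)^2+1$. Therefore
\[
\dim\fa\le(N-1)^2+2c\le N^2-3=2(N-2)^2+4-(N-3)(N-5).
\]
As $N\ge5$, this completes the proof.
\end{proof}

\subsection{Finalising the proof of Theorem~\ref{thm:bound}}

It remains to treat sharpness and equality for $n\ge3$.

We first note that the quotient of a non-flat cone with $m\ge1$ has non-constant HSC. Otherwise, by Fact~\ref{fct:cone}, the curvature on $\xi^\perp$ would be a non-zero multiple of the tensor of constant HSC. This would give $\cN=\CC\xi$, which is impossible since $\cP\subseteq\cN$ and $\xi\notin\cP$. By Lemma~\ref{la:lift}, such a quotient also has an essential field.

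\smallskip\noindent\textbf{Definite metrics.}
The metric \eqref{eq:def.model} is the quotient of $\CC^{n-1}\times Z_1$, where $Z_1$ is the cone with potential $|y|^2(1+|z|^2)^2$. This cone is not flat, because its base has curvature $2$ rather than $4$. Lemma~\ref{la:lift} gives the algebra $\mathfrak{gl}(n-1,\CC)\oplus\mathfrak{su}(2)$, so the bound is attained.

Conversely, suppose that equality holds. Then $D(g)\ge3$, because $n^2+1<2n^2-4n+5$. Proposition~\ref{prop:bound} gives $e=2$, so $m=n-1$ and $r=c=1$. In both types of Theorem~\ref{thm:higher}(ii), $S_1$ then has complex dimension one, and $\dim\fs(Z_1)=3$. So $S_1$ has at least two independent Killing fields, and its curvature is constant. The dimension formula in Theorem~\ref{thm:higher}(ii) shows that these conditions are also sufficient.

\smallskip\noindent\textbf{Indefinite metrics.}
Consider a cone with potential
\begin{equation}\label{eq:pp}
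K=2\operatorname{Re}(w_0\bar y_0+w_1\bar y_1)+|y_0|^2\phi(z)+\sum_{j=1}^{n-3}\varepsilon_j|\zeta_j|^2,\qquad z=y_1/y_0 .
\end{equation}
The fields $\del_{w_a}$ and $\del_{\zeta_j}$ are parallel. The inverse metric vanishes on the span of the $dy_a$, so the curvature is given by the fourth derivatives of $K$. Up to a universal factor,
\begin{equation}\label{eq:ppR}
R=|y_0|^2\,\phi_{zz\bar z\bar z}\,|dz|^4 .
\end{equation}

For \eqref{eq:null.model} we have $\phi=|z|^4$, so the cone is not flat and $m=n-1$. Besides $\cA_0\xi$, of real dimension $2(n-1)^2$, the algebra $\fa$ contains the fields
\begin{gather*}
b\,y_0\del_{y_1}-\bar b\,\big(w_1\del_{w_0}+2y_1^2y_0^{-1}\del_{w_1}\big),\\
\sum_{k=0,1}\big(b_ky_k\del_{y_k}+(2a-\bar b_k)w_k\del_{w_k}\big)+a\sum_j\zeta_j\del_{\zeta_j},
\end{gather*}
where $b,b_0,b_1\in\CC$ and $a=\operatorname{Re}(2b_1-b_0)$. Indeed, the first real field annihilates $K$, and the second multiplies it by $2a$. They act effectively on $(y_0,y_1)$, whereas $\cA_0\xi$ acts trivially. So $\dim\fa\ge2(n-1)^2+6$, and the bound $2n^2-4n+6$ is attained.

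Conversely, suppose that $\dim\fp(g)=2n^2-4n+6$. By Proposition~\ref{prop:bound}, $e=2$, $c=1$, and $\cP^\perp$ is totally null. So $\cP^\perp$ is the radical of $\cP$. A complement of it in $\cP$ splits off a flat factor, with coordinates $\zeta_j$.

On the remaining four-dimensional cone, let $\nu_0,\nu_1$ be a parallel basis of $\cP^\perp$, and put $y_a=\langle\xi,\nu_a\rangle$. Complete these functions to holomorphic coordinates in which $\nu_a=\del_{w_a}$ and $\xi$ is the Euler field. Then $\del_{w_a}K=\bar y_a$, so $K$ has the form \eqref{eq:pp}.

The algebra $\fa$ acts linearly on $(y_0,y_1)$. The kernel of this action is $\fa'=\cA_0\xi$. The image is thus a six-dimensional real subalgebra of $\mathfrak{gl}(2,\CC)$ containing the scalars. It meets $\mathfrak{sl}(2,\CC)$ in a real subalgebra $\mathfrak b$ of dimension four.

This subalgebra is complex, since otherwise $\mathfrak b\cap i\mathfrak b$ would be a non-zero proper ideal of $\mathfrak b+i\mathfrak b=\mathfrak{sl}(2,\CC)$. So $\mathfrak b$ is a Borel subalgebra. After a change of the basis $\nu_0,\nu_1$, its derived algebra consists of the fields $b\,y_0\del_{y_1}$, which translate $z$.

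By \eqref{eq:scale}, commutators in $\fa$ preserve $R$. So \eqref{eq:ppR} shows that $\phi_{zz\bar z\bar z}$ is a non-zero constant. Hence
\[
\phi=\kappa|z|^4+2\operatorname{Re}\big(h_0(z)+\bar zh_1(z)\big),
\]
with $\kappa\neq0$ and $h_0,h_1$ holomorphic. The substitution $w_a\mapsto w_a-y_0h_a(z)$ removes the second term. Rescaling the coordinates and, if necessary, changing the sign of $K$ makes $\kappa=1$. This is \eqref{eq:null.model}. \qed

\section{Final remarks}

The restriction to surfaces in \cite{MSV} has been removed. In mobility two, the c-projective algebra is determined by the lower-dimensional manifold $S$ and the equation \eqref{eq:F}, as was anticipated there. For definite metrics of higher mobility, it is built from a matrix algebra and the isometries or homotheties of the manifolds $S_j$. The proof of the bounds uses only (H). They therefore also hold for any metric of non-constant HSC that is c-projectively, but not affinely, equivalent to another one.

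Two things are not done here. For indefinite metrics with $D(g)\ge3$, Theorem~\ref{thm:higher}(i) reduces the algebra to the Killing fields of indecomposable cones, and Theorem~\ref{thm:bound} gives its exact maximal dimension, but we do not list those cones. Example~\ref{ex:null} shows that they need not be of type (a) or (b). Also, our normal forms hold near generic points; normal forms at singular points, such as those found in \cite{MMS} for Lie's original problem, are not considered.

\begin{thebibliography}{99}
\bibitem{ACG} V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon, \emph{Hamiltonian 2-forms in K\"ahler geometry, I: General theory}, J. Differential Geom. 73 (2006).
\bibitem{BMMR} A.~V.~Bolsinov, V.~S.~Matveev, T.~Mettler, S.~Rosemann, \emph{Four-dimensional K\"ahler metrics admitting c-projective vector fields}, J. Math. Pures Appl. 103 (2015), 619--657.
\bibitem{BMR} A.~V.~Bolsinov, V.~S.~Matveev, S.~Rosemann, \emph{Local normal forms for c-projectively equivalent metrics and proof of the Yano--Obata conjecture in arbitrary signature. Proof of the projective Lichnerowicz conjecture for Lorentzian metrics}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021); arXiv:1510.00275.
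\bibitem{Boubel} C.~Boubel, \emph{The algebra of parallel endomorphisms of a germ of pseudo-Riemannian metric}, arXiv:1207.6544; see also arXiv:1402.6642.
\bibitem{CEMN} D.~M.~J.~Calderbank, M.~G.~Eastwood, V.~S.~Matveev, K.~Neusser, \emph{C-projective geometry}, Mem. Amer. Math. Soc. 267 (2020), no.~1299.
\bibitem{CMR} D.~M.~J.~Calderbank, V.~S.~Matveev, S.~Rosemann, \emph{Curvature and the c-projective mobility of K\"ahler metrics with hamiltonian 2-forms}, Compos. Math. 152 (2016); arXiv:1501.04841.
\bibitem{FKMR} A.~Fedorova, V.~Kiosak, V.~S.~Matveev, S.~Rosemann, \emph{The only K\"ahler manifold with degree of mobility at least 3 is $(\CC P(n),g_{\mathrm{Fubini\text{-}Study}})$}, Proc. London Math. Soc. 105 (2012); arXiv:1009.5530.
\bibitem{KMT} B.~Kruglikov, V.~S.~Matveev, D.~The, \emph{Submaximally symmetric c-projective structures}, Internat. J. Math. 27 (2016); arXiv:1504.06967.
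\bibitem{MMS} G.~Manno, V.~S.~Matveev, F.~Salis, \emph{Sophus Lie's problem on two-dimensional metrics with projective symmetries: completing the local classification}, arXiv:2609.05280.
\bibitem{MSV} G.~Manno, J.~Schumm, A.~Vollmer, \emph{The c-projective symmetry algebras of K\"ahler surfaces}, arXiv:2209.11301.
\bibitem{MR} V.~S.~Matveev, S.~Rosemann, \emph{Conification construction for K\"ahler manifolds and its application in c-projective geometry}, Adv. Math. 274 (2015); arXiv:1307.4987.
\bibitem{Wu} H.~Wu, \emph{On the de Rham decomposition theorem}, Illinois J. Math. 8 (1964).
\end{thebibliography}

\end{document}
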